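\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\title[Limit theorems for patterns in a random tree permutation]
{Central and local limit theorems for patterns in a random tree permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\occ{\operatorname{occ}}
\newcommand\gs{\sigma}
\newcommand\eps{\varepsilon}
\newcommand\btau{\boldsymbol{\tau}}
\newcommand\sfL{\mathsf L}
\newcommand\sfR{\mathsf R}
\newcommand\cO{\mathcal O}
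\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cS{\mathcal S}
\newcommand\OL{O_{L^*}}
\newcommand\ii{\mathrm i}
\newcommand\indic[1]{\boldsymbol 1\{#1\}}

\begin{document}

\begin{abstract}
We study the number of occurrences of a fixed pattern in a uniformly random
tree permutation of length $n$. We show that every such count that is not
deterministic is asymptotically normal, with Berry--Esseen rate $n^{-1/2}$.
This includes the degenerate cases, where normality was conjectured by
Janson. We also determine exactly which patterns satisfy a local limit
theorem, and we give formulas for the mean and the asymptotic variance.

The proofs write the count as an entry of a product of unitriangular
matrices.
\end{abstract}

\maketitle

\section{Introduction}

Take a uniformly random permutation of length $n$ from some class, and count
the occurrences in it of a fixed pattern. The behaviour of this count depends
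strongly on the class. We consider here the following class, introduced by
Acan and Hitczenko \cite{AH}.

\begin{definition}
The graph $G_\pi$ of a permutation $\pi$ of $\{1,\dots,n\}$ has the vertices
$1,\dots,n$, and its edges are the inversions of $\pi$. We call $\pi$ a
\emph{tree permutation} or a \emph{forest permutation} when $G_\pi$ is a tree
or a forest, respectively.
\end{definition}

Let $\btau_n$ be a uniformly random tree permutation of length $n$. Only
forest permutations can occur in $\btau_n$. For these, Janson \cite{J} proved
the following by means of conditioned $U$-statistics. (Section~\ref{Snot}
explains the notation.)

\begin{prop}[{\cite[Theorem 3.1]{J}}]\label{PJ}
If $\gs$ is a forest permutation with $d$ blocks, then
$(\occ_\gs(\btau_n)-n^d/d!)/n^{d-1/2}$ converges, in distribution and with
all moments, to a centred normal variable. The variance of the limit is
positive if some block of $\gs$ has length at least $3$.
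\end{prop}

When all blocks have length at most $2$, the limit is $0$. Janson conjectured
that a smaller normalization then gives a normal limit
\cite[Remark 3.3]{J}. We prove this conjecture, and obtain the rate of
convergence $n^{-1/2}$ for every pattern whose count is not deterministic.
We then turn to the individual probabilities $\P(\occ_\gs(\btau_n)=x)$, and
show that a local limit theorem holds except for an explicit family of
patterns, for which it fails. We also answer the questions on means and
variances in \cite[Problems 3.4, 12.4 and 12.5]{J}.

Berry--Esseen bounds for constrained $U$-statistics are given in
\cite{JU,CSZ}; they concern non-degenerate statistics without conditioning.
Local limit theorems for subgraph counts in $G(n,p)$ are due to Gilmer and
Kopparty \cite{GK}, Berkowitz \cite{B}, and Sah and Sawhney \cite{SS}. In that
setting they hold for connected graphs and may fail for disconnected ones.
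Our proof is also related to the rearrangement of words used by Diaconis and
Hough \cite{DH} and Hough \cite{H} for random walks on nilpotent groups. Most
of the new work lies in constructing local changes of a tree permutation that
alter the count on every scale, down to a change by exactly $1$.

The results are stated in Section~\ref{Smain}.
Sections~\ref{Sprel}--\ref{Smat} describe occurrences by intervals and by
matrices, and Section~\ref{Sclt} proves asymptotic normality. The local
changes are constructed in Sections~\ref{Stile}--\ref{Sswitch} and used in
Section~\ref{Sllt}. Uniformly random forest permutations, the other model in
\cite{J}, are not treated here.

\section{Definitions and notation}\label{Snot}

\subsection{Patterns, blocks and factors}
We write $|\pi|$ for the length of $\pi$, and $\occ_\gs(\pi)$ for the number
of subsequences of $\pi$ that are order isomorphic to $\gs$. The sum
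$\gs\oplus\tau$ consists of $\gs$ followed by $\tau$, with the values of
$\tau$ increased by $|\gs|$. A forest permutation can be written uniquely as
a sum $\gs=\gs_1\oplus\dots\oplus\gs_d$ of tree permutations, its
\emph{blocks}, which correspond to the components of $G_\gs$. The
\emph{factors} of $\gs$ are
\[
\gs_{(p,q]}:=\gs_{p+1}\oplus\dots\oplus\gs_q,\qquad 0\le p<q\le d.
\]
The identity permutation of length $k$ is denoted by $\iota_k$.

\subsection{Words}
In a tree permutation of length $n\ge2$, mark the left-to-right maxima by
$\sfL$ and the other entries by $\sfR$. The marks form a string $\sfL w\sfR$,
and we call $w=w_1\cdots w_{n-2}$ the \emph{word} of the permutation. By
\cite{AH}, this is a bijection onto $\{\sfL,\sfR\}^{n-2}$. We identify $\sfL$
with $+1$ and $\sfR$ with $-1$. The letters of $\btau_n$ are thus independent
uniform signs.

\subsection{Some further notation}
As in \cite{J}, $Z=\OL(a)$ means that $\|Z\|_p=O(a)$ for every $p<\infty$.
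Implicit constants may depend on $\gs$ and $p$, but not on $n$ or on
positions in the word. We use $\beta$ for positive constants that may change
from line to line. The standard normal distribution function and density are
$\Phi$ and $\varphi$.

\section{Main results}\label{Smain}

Fix a forest permutation $\gs=\gs_1\oplus\dots\oplus\gs_d$ of length $m$,
and let
\[
X_n:=\occ_\gs(\btau_n),\qquad \mu_n:=\E X_n,\qquad s_n^2:=\Var X_n.
\]
The patterns $1$, $21$ and $12$ are \emph{trivial}: their counts are always
$n$, $n-1$ and $\binom{n-1}2$. For non-trivial $\gs$, define
\begin{equation}\label{kappa}
\kappa:=\begin{cases}
0,&\max_j|\gs_j|\ge3,\\
1,&\max_j|\gs_j|=2,\\
2,&\max_j|\gs_j|=1,
\end{cases}
\qquad r:=d-\kappa\ge1 .
\end{equation}
Every factor with at most $\kappa$ blocks is then trivial.

\begin{theorem}\label{TC}
Let $\gs$ be any non-trivial forest permutation. Then
$s_n^2\sim\gamma_\gs^2n^{2r-1}$ with $\gamma_\gs^2>0$, and
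\begin{equation}\label{BE}
\sup_{x\in\mathbb R}\Bigl|\P\Bigl(\frac{X_n-\mu_n}{s_n}\le x\Bigr)
-\Phi(x)\Bigr|=O(n^{-1/2}).
\end{equation}
Moreover, all moments of $(X_n-\mu_n)/s_n$ converge to the standard normal
ones.
\end{theorem}

The rate in \eqref{BE} cannot be improved in general. Indeed, if $r=1$, then
$X_n$ is an integer with variance $O(n)$, and so it has an atom of mass at
least $\beta n^{-1/2}$.

Call a non-trivial $\gs$ \emph{exceptional} if $r\ge2$ and either all its
blocks are equal, or its blocks alternate between $1$ and $21$.

\begin{theorem}\label{TL}
Let $\gs$ be a non-trivial forest permutation.
\begin{enumerate}
\item[(i)] If $\gs$ is not exceptional, then, for every $\eps>0$,
\begin{equation}\label{LLT}
\sup_{x\in\mathbb Z}\Bigl|s_n\P(X_n=x)
-\varphi\Bigl(\frac{x-\mu_n}{s_n}\Bigr)\Bigr|=O(n^{-1/2+\eps}).
\end{equation}
\item[(ii)] If $\gs$ is exceptional, then there are sets $B_n$ of
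$O(s_nn^{-1/2}\log n)$ integers such that $\P(X_n\in B_n)\to1$. In
particular, the left-hand side of \eqref{LLT} tends to infinity.
\end{enumerate}
\end{theorem}

We next give the constants. For tree permutations $\rho,\rho'$ with words
$u,v$, define integers $a_{ij}$ by $a_{i0}=a_{0j}=1$ and
\begin{equation}\label{aij}
a_{ij}=\indic{u_i=v_j}\,(a_{i-1,j}+a_{i,j-1}+a_{i-1,j-1}),
\end{equation}
and let
\begin{equation}\label{Gamma}
\Gamma(\rho,\rho'):=\sum_{i=1}^{|u|}\sum_{j=1}^{|v|}u_iv_j\,
(a_{ij}+a_{i-1,j}+a_{i,j-1}+a_{i-1,j-1}).
\end{equation}
Let $\Gamma(\rho,\rho'):=0$ if $\rho$ or $\rho'$ is trivial. For
$\rho,\rho'\in\{132,213,2143\}$, let $\Gamma(\rho,\rho')$ be $6$, $10$ or $20$
according as none, one or both of them equal $2143$. Finally, let
$\Gamma(123,123):=6$.

\begin{theorem}\label{TV}
Let $\gs$ be non-trivial, and let $\rho_j:=\gs_{(j-1,j+\kappa]}$,
$1\le j\le r$. Then
\begin{equation}\label{gamma}
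\gamma_\gs^2=\frac1{(2r-1)!}\sum_{i,j=1}^r
\binom{i+j-2}{i-1}\binom{2r-i-j}{r-i}\Gamma(\rho_i,\rho_j).
\end{equation}
In particular, $(2r-1)!\,\gamma_\gs^2$ is an integer, and $\gamma_\gs^2$ is an
integer when $\gs$ is a tree permutation.
\end{theorem}

\begin{theorem}\label{TE}
Let $m\ge2$, and let $\lambda$ be the number of indices $j$ with $1<j<d$ and
$\gs_j=1$. Then
\begin{equation}\label{mean}
\sum_{n\ge2}\mu_nz^n=\frac{z^{m+d-1-\lambda}}{(1-z)^{d+1}(2-z)^{m-2}}.
\end{equation}
Hence two such patterns have the same mean for every $n$ if and only if they
have the same $(m,d,\lambda)$.
\end{theorem}

The case $d=1$ of \eqref{mean} is \cite[Theorem 6.5]{J}.

\begin{example}
For the words $\sfL$, $\sfL\sfR$, $\sfL\sfL$ and $\sfL\sfL\sfR$, we get
$\gamma^2=6$, $2$, $52$ and $28$, in agreement with \cite[Table 1]{J}. For
$\gs=12453$ we get $\gamma^2=3/10$, so integrality does not extend to all
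forest permutations. For $\gs=\iota_d$ with $d\ge3$, we get
$s_n^2\sim 6n^{2d-5}/(d-3)!^2$.

The patterns $2134$ and $1324$ have the same blocks, in different orders.
Their means in $\btau_5$ are $1/4$ and $0$, so the last question in
\cite[Problem 3.4]{J} has a negative answer. Their variances are
asymptotically $2n^3$ and $6n^3$. The local limit theorem holds for $2134$ and
fails for $1324$.
\end{example}

\section{Preliminaries on tree permutations}\label{Sprel}

Let $\tau$ be a tree permutation of length $n\ge2$ with word $w$. We identify
$\tau$ with its graph. The list of edges in \cite[Lemma 8]{AH} and
\cite[Lemma 4.1]{J} may be restated as follows.

\begin{lemma}[\cite{AH}]
The edges of $\tau$ can be numbered $1,\dots,n-1$ so that edge $c$ joins the
last $\sfL$ among the positions $1,\dots,c$ of $\sfL w\sfR$ to the first
$\sfR$ among the positions $c+1,\dots,n$.
\end{lemma}

In passing from edge $t$ to edge $t+1$, which we call \emph{step} $t$, the
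endpoint of type $w_t$ is thus replaced by a new vertex. The other endpoint
is kept, and we call it the \emph{pivot} of step $t$. Two steps have the same
pivot exactly when they lie in the same run of $w$. The pivots are the
vertices that are not leaves.

The edges at a vertex $v$ form an interval $I(v)$, with
$\min I(v)\le v\le\max I(v)+1$. Two vertices are adjacent if and only if their
intervals meet. Exactly one interval begins at each $c\ge2$, and exactly one
ends at each $c\le n-2$.

A \emph{subtree} is a non-empty connected set $K$ of vertices. Its
\emph{span} $I(K):=\bigcup_{v\in K}I(v)$ is an interval. If $I(K)$ contains
$t$ and $t+1$, then $K$ contains the pivot of step $t$, since $K$ is
connected. Write $K\prec K'$ if $\max I(K)<\min I(K')$. By the facts above,
this holds if and only if all entries in $K$ precede, and are smaller than,
all entries in $K'$. The relation $\prec$ is therefore unchanged when we pass
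to a subpermutation. Furthermore, the occurrences of $\gs$ in $\tau$ are the
chains of subtrees
\begin{equation}\label{chain}
K_1\prec\dots\prec K_d,\qquad\text{where $K_j$ has pattern $\gs_j$.}
\end{equation}

\begin{lemma}\label{Lreach}
Suppose that $K_i\not\prec K_{i+1}\not\prec\dots\not\prec K_j$ are subtrees.
Then their union contains the pivot of every step $t$ with
$\min I(K_i)\le t<\max I(K_j)$.
\end{lemma}

\begin{proof}
Otherwise, each span lies in $[1,t]$ or in $[t+1,n-1]$. The first is of the
former kind and the last is of the latter. Hence $K_l\prec K_{l+1}$ for
some $l$.
\end{proof}

\section{Patterns and words}\label{Sword}

\begin{lemma}\label{Lword}
Let $\rho$ be a tree permutation with word $u_1\cdots u_k$, $k\ge0$. The edge
sets of the occurrences of $\rho$ in $\tau$ are the sets $\{c_0<\dots<c_k\}$
such that
\begin{equation}\label{runs}
w_t=u_j\qquad\text{for } c_{j-1}\le t<c_j,\quad 1\le j\le k.
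\end{equation}
\end{lemma}

\begin{proof}
Since each $I(v)$ is an interval, the edges $c_0<\dots<c_k$ form a subtree if
and only if $c_{j-1}$ and $c_j$ share a vertex for every $j$. They share their
$\sfR$-endpoint if and only if $w_t=\sfL$ for $c_{j-1}\le t<c_j$, and
symmetrically. Passing to the pattern of a subtree preserves the types of the
vertices and the order of the edges. The shared endpoints therefore determine
the word of the pattern as stated.
\end{proof}

Extend the word of $\btau_n$ to independent signs $(w_t)_{t\in\mathbb Z}$. For
$0\le j\le k$, let $Y_j(t)$ be the number of integer sequences
$c_0<\dots<c_j=t$ that satisfy \eqref{runs} for $u_1\cdots u_j$. Then $Y_0=1$
and
\begin{equation}\label{Y}
Y_j(t+1)=\indic{w_t=u_j}\bigl(Y_{j-1}(t)+Y_j(t)\bigr).
\end{equation}
Each letter of $u$ contributes a factor $\sum_{i\ge1}2^{-i}=1$ to the mean, so
$\E Y_j(t)=1$. This explains why all tree patterns have asymptotic mean $n$.
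Moreover, $Y_j(t)$ is at most the $j$th power of the total length of the last
$j$ runs before $t$, so all its moments are finite. Consequently,
\begin{equation}\label{crude}
\occ_\rho(\btau_n)=\OL(n)\qquad\text{for every tree permutation }\rho.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{TE}]
We count words $w$ together with a chain \eqref{chain}, reading from left to
right and giving each letter the weight $x$. A non-empty run of a given
letter has weight $y:=x/(1-x)$, and an arbitrary word has weight
$G:=1/(1-2x)$.

Let $1<j<d$ and $I(K_j)=[a,b]$. Given $w_{a-1}$, we count the choices of
$w_a\cdots w_b$ and $K_j$. If $\gs_j=1$, this word is a possibly empty run of
$-w_{a-1}$ followed by $w_{a-1}$, so the weight is $y$. Otherwise, let $K_j$
have the edges $c_0<\dots<c_k$. Then $w_a\cdots w_{c_0-1}$ is a non-empty run
of $-w_{a-1}$. It is followed by the $k$ runs in \eqref{runs}, by a non-empty
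run of either letter, and by one opposite letter $w_b$. The weight is
$y\cdot y^k\cdot2xy=2xy^{|\gs_j|}$. Neither weight depends on $w_{a-1}$. The
letters between consecutive pieces are arbitrary, which gives a factor
$G^{d-1}$.

For $j=1$ we include the beginning of $w$. If $\gs_1\ne1$, then the first
factor $y$ is replaced by $G$. If $\gs_1=1$, we get the extra factor
$2+2xG=2xG/y$, because two intervals begin at $1$. In both cases the weight
is $2xGy^{|\gs_1|-1}$. For $j=d$, the letters are arbitrary from step $a$ on
if $\gs_d=1$, and from step $c_k$ on otherwise. In both cases the weight is
$Gy^{|\gs_d|-1}$. Thus
\[
\sum_{n\ge2}\mu_n(2x)^{n-2}=G^{d+1}y^{m-2}(2x)^{d-1-\lambda}.
\]
By Lemma~\ref{Lword}, this also holds for $d=1$. Taking $x=z/2$ gives
\eqref{mean}. The orders of \eqref{mean} at $z=1$, $2$ and $0$ determine
$(m,d,\lambda)$.
\end{proof}

The pole at $z=1$ shows that $\mu_n=n^d/d!+O(n^{d-1})$.

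We also need four small patterns. Let $P_2$ be the number of paths with two
edges in $\tau$; it is the sum of the counts for the words $\sfL$ and $\sfR$.
Let $P_3$ be the number of paths with three edges; it is the sum of the counts
for $\sfL\sfR$ and $\sfR\sfL$. Then
\begin{equation}\label{small}
\begin{gathered}
\occ_{132}=\occ_{213}=\binom{n-1}2-P_2,\qquad
\occ_{2143}=\binom{n-1}2-P_2-P_3,\\
\occ_{123}=\binom n3-2\binom{n-1}2+P_2.
\end{gathered}
\end{equation}
Indeed, for edges $c<c'$, edge $c$ and the vertex whose interval begins at
$c'$ form a $213$ exactly when $c$ and $c'$ have no common vertex. The pattern
$132$ is symmetric. Two edges form a $2143$ unless they meet or are joined by
an edge. The last formula follows by summing over all patterns of length $3$.

\section{Matrices of pattern counts}\label{Smat}

From now on, $\gs$ is non-trivial. For a set $V$ of vertices in a tree
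permutation, let $M_V$ be the upper unitriangular matrix, indexed by
$0,\dots,d$, whose entry $(p,q)$ for $p<q$ is the number of occurrences of
$\gs_{(p,q]}$ in $V$. When $V$ is the whole permutation with word $w$, we
write $M(w)$. Thus $X_n=M(w)_{0d}$ for a random word $w$. The
\emph{$\ell$th diagonal} of a matrix consists of the entries with $q-p=\ell$.

The next lemma is a version of the inversion formula of Carlitz, Scoville and
Vaughan \cite{CSV}.

\begin{lemma}\label{Linv}
Let $S\subseteq V$ and $p<q$. Then
$(M_VM_S^{-1})_{pq}=\sum_{i=p+1}^q(-1)^{q-i}n_i$, where $n_i$ is the number of
sequences of subtrees $K_j\subseteq V$ with patterns $\gs_j$ such that
\begin{equation}\label{seq}
K_{p+1}\prec\dots\prec K_i\not\prec K_{i+1}\not\prec\dots\not\prec K_q,
\qquad K_i\not\subseteq S,\quad K_{i+1},\dots,K_q\subseteq S.
\end{equation}
The same holds if every sequence, here and in $M_V$ and $M_S$, is given the
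weight $\prod_j\prod_{v\in K_j}\xi_v$, for commuting indeterminates $\xi_v$.
\end{lemma}

\begin{proof}
Let $R$ be the unitriangular matrix with the claimed entries. Then
$(RM_S-M_S)_{pq}$ counts, with sign $(-1)^{l-i}$, a sequence as in \eqref{seq}
ending with some $K_l$, followed by a chain $K_{l+1}\prec\dots\prec K_q$ in
$S$. No relation is imposed between $K_l$ and $K_{l+1}$. A term with $l<q$ and
$K_l\not\prec K_{l+1}$ cancels the term given by the same subtrees and the
index $l+1$. The terms that remain have $l=i$ and
$K_{p+1}\prec\dots\prec K_q$. They count the occurrences not contained in $S$,
so $RM_S=M_V$.
\end{proof}

Let $C=\sfL\sfR\sfL\cdots$ be the alternating word of length $m$.

\begin{lemma}\label{Ljoin}
For all words $x$ and $y$,
\begin{equation}\label{join}
M(xCy)=M(xC)\,M(C)^{-1}M(Cy).
\end{equation}
\end{lemma}

\begin{proof}
Partition the vertex set $V$ of $xCy$ into $V_-,V_0,V_+$, according as $I(v)$
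lies to the left of, meets, or lies to the right of $[|x|+1,|x|+m+1]$. Then
$V_0$, $V_-\cup V_0$ and $V_0\cup V_+$ have the words $C$, $xC$ and $Cy$.

Apply Lemma~\ref{Linv} with $S=V_0\cup V_+$. In \eqref{seq}, $K_i$ meets
$V_-$, so no earlier subtree meets $V_+$. If some $K_j$ with $j\ge i$ met
$V_+$, then by Lemma~\ref{Lreach} the subtrees would also contain the $m$
distinct pivots of the steps in $C$. This is impossible, since their total
size is at most $m$. Hence $V_+$ is never used, and
$M_VM_S^{-1}=M_{V_-\cup V_0}M_{V_0}^{-1}$.
\end{proof}

\section{Asymptotic normality}\label{Sclt}

Let $w$ be the word of $\btau_n$, and let $\cF_t$ be the $\sigma$-field
generated by $w_1,\dots,w_t$. For a function $F$ of $w$, let
$D_tF:=(F|_{w_t=1}-F|_{w_t=-1})/2$. Then
\begin{equation}\label{mart}
F-\E F=\sum_tw_t\E(D_tF\mid\cF_{t-1})
\end{equation}
is a sum of martingale differences. By Burkholder's inequality,
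\begin{equation}\label{burk}
\|F-\E F\|_p^2=O\Bigl(\sum_t\|D_tF\|_p^2\Bigr),\qquad p\ge2.
\end{equation}

\subsection{Changing one or two letters}
We write $\cO_\ell$ for a random matrix whose entry $(p,q)$ is $0$ for
$q-p<\ell$, and $\OL(n^{q-p-\ell})$ otherwise. By H\"older's inequality,
$\cO_\ell\,\cO_{\ell'}=\cO_{\ell+\ell'}$. Also, a matrix that is
$\cO_{\ell+1}$ is $n^{-1}\cO_\ell$. A pattern count is at most the product of
the counts of the blocks, so $M(w)=\cO_0$ by \eqref{crude}.

Let $U(x)$ be the upper triangular matrix with entries $x^{q-p}/(q-p)!$, so
that $U(x)U(y)=U(x+y)$. Put $\omega:=1/2$ if $\kappa=0$ and $\omega:=1$
otherwise, and let
\[
b_j(x):=\frac{x^{j-1}(1-x)^{r-j}}{(j-1)!\,(r-j)!},\qquad 1\le j\le r.
\]

\begin{lemma}\label{LD}
Uniformly in $s$ and $t$,
\begin{align}
D_tM(w)&=\cO_{\kappa+1},\label{D1}\\
D_sD_tM(w)&=\bigl(n^{-1}+e^{-\beta|s-t|}\bigr)\cO_{\kappa+1},\label{D2}\\
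M(w)&=U(n)+n^{1-\omega}\cO_1,\label{LLN}\\
D_tX_n&=n^{r-1}\sum_{j=1}^rb_j(t/n)\,D_t\occ_{\rho_j}(\btau_n)
+\OL(n^{r-1-\omega}).\label{D3}
\end{align}
\end{lemma}

\begin{proof}
Starting next to position $t$, divide the letters on each side into segments
of length $m$. Let $\mathcal E_{ij}$ be the event that the first segments
equal to $C$ are the $i$th on the left and the $j$th on the right. If a side
has no such segment, we take its index to be one more than its number of full
segments. These events do not depend on $w_t$, and
$\P(\mathcal E_{ij})=O(e^{-\beta(i+j)})$.

Let $z$ be the part of $w$ between and including these two segments, extended
to the end of $w$ where a segment is missing. On $\mathcal E_{ij}$,
Lemma~\ref{Ljoin} gives
\begin{equation}\label{AB}
D_tM(w)=A_i\,D_tM(z)\,B_j .
\end{equation}
Here $A_i=M(w')M(C)^{-1}$, where $w'$ is the prefix of $w$ ending with the
$i$th left segment, and $A_i=I$ if that segment is missing. The matrix $B_j$
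is defined symmetrically. For fixed $i$, the word $w'$ is uniformly random,
so $A_i=\cO_0$, and likewise $B_j=\cO_0$.

The entries of $D_tM(z)$ are $O((i+j)^m)$. Its diagonals $0,\dots,\kappa$
vanish, because the count of a trivial pattern depends only on the length.
Summing over $i$ and $j$ with H\"older's inequality proves \eqref{D1}.

For \eqref{D2}, let $s<t$ and divide the letters strictly between them into
segments of length $m$. Suppose that the $i$th is the first that equals $C$.
Then
\[
D_sD_tM(w)=D_sM(w')\,M(C)^{-1}D_tM(w''),
\]
where the prefix $w'$ ends, and the suffix $w''$ begins, with that segment.
The right-hand side is $\cO_{2\kappa+2}$, and thus $n^{-1}\cO_{\kappa+1}$. We
sum over $i$ as before. The event that no segment equals $C$ has probability
$O(e^{-\beta(t-s)})$, and on it we use \eqref{D1} and H\"older's inequality.

Next, \eqref{LLN} follows by applying Theorem~\ref{TE}, \eqref{burk} and
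\eqref{D1} to each entry. It gives
\[
A_i=U(t)+i\,n^{1-\omega}\cO_1,\qquad B_j=U(n-t)+j\,n^{1-\omega}\cO_1,
\]
also when a segment is missing. Let $\Lambda$ be the matrix obtained from
$D_tM(z)$ by keeping only diagonal $\kappa+1$. Since $A_i$ and $B_j$ are
unitriangular, this diagonal is the same as in $D_tM(w)$. Its entries are
therefore $D_t\occ_{\rho_1}(\btau_n),\dots,D_t\occ_{\rho_r}(\btau_n)$. Summing
\eqref{AB} over $i$ and $j$ once more, we get
$D_tM(w)=U(t)\Lambda U(n-t)+n^{1-\omega}\cO_{\kappa+2}$. The entry $(0,d)$ of
this is \eqref{D3}.
\end{proof}

\subsection{The variance}
\begin{proof}[Proof of Theorem~\ref{TV}]
We show that $s_n^2/n^{2r-1}$ tends to the number in \eqref{gamma}, and that
this number is positive.

Let $\rho$ be a tree permutation with word $u_1\cdots u_k$, and compute
$\E(D_t\occ_\rho\mid\cF_{t-1})$ by Lemma~\ref{Lword}. The sequences with
$c_{j-1}\le t<c_j$ contribute $u_j/2$, times the number of choices of
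$c_0,\dots,c_{j-1}$, times the expected number of choices of $c_j,\dots,c_k$.
Without the restrictions $c_0\ge1$ and $c_k\le n-1$, these two numbers are
$Y_{j-1}(t)+Y_j(t)$ and $2$. Put
\[
\Delta_\rho(t):=\sum_{j=1}^ku_j\bigl(Y_{j-1}(t)+Y_j(t)\bigr).
\]
By stationarity and dominated convergence,
\begin{equation}\label{stat}
\bigl\|\E(D_t\occ_\rho\mid\cF_{t-1})-\Delta_\rho(t)\bigr\|_2\to0
\qquad\text{as }\min(t,n-t)\to\infty.
\end{equation}

Let $Y'_j$ be the corresponding variables for $\rho'$ with word $v$, and let
$a_{ij}:=\E Y_i(t)Y'_j(t)$. Then $a_{i0}=a_{0j}=1$, and \eqref{Y} yields
\[
a_{ij}=\tfrac12\indic{u_i=v_j}(a_{ij}+a_{i-1,j}+a_{i,j-1}+a_{i-1,j-1}).
\]
This is \eqref{aij}, and hence
$\E\Delta_\rho(t)\Delta_{\rho'}(t)=\Gamma(\rho,\rho')$.

For trivial $\rho$, \eqref{stat} holds with $\Delta_\rho:=0$. For $P_2$, $P_3$
and the patterns in \eqref{small}, we define $\Delta$ by linearity. Formula
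\eqref{Gamma} gives $\E\Delta_{P_2}^2=\E\Delta_{P_3}^2=6$ and
$\E\Delta_{P_2}\Delta_{P_3}=4$. This yields the remaining values $6$, $10$ and
$20$ of $\Gamma$.

Now \eqref{mart}, \eqref{D3} and \eqref{stat} show that
\[
\frac{s_n^2}{n^{2r-1}}\to
\int_0^1\E\Bigl(\sum_{j=1}^rb_j(x)\Delta_{\rho_j}(0)\Bigr)^2\,dx.
\]
Evaluating the beta integrals $\int_0^1 b_ib_j$ gives \eqref{gamma}. The $b_j$
are linearly independent, so the limit is positive as soon as some
$\Gamma(\rho_j,\rho_j)>0$. For $\kappa\ge1$ this holds by the values just
found. For $\kappa=0$ it follows from Proposition~\ref{PJ}, applied to a block
of length at least $3$.
\end{proof}

\subsection{The rate of convergence}
We use Stein's method with the monotonicity argument of Shao and Zhang
\cite{SZ}, which was adapted to functions of random signs in \cite{ERTZ}. We
include the short derivation.

\begin{proof}[Proof of Theorem~\ref{TC}]
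The variance was found above. Let $F:=(X_n-\mu_n)/s_n$ and
$H_t:=\E(D_tF\mid\cF_{t-1})$. By Lemma~\ref{LD},
\begin{equation}\label{DF}
D_tF,\ H_t=\OL(n^{-1/2}),\qquad
D_sD_tF,\ D_sH_t=\OL(n^{-1/2}\alpha_{st}),
\end{equation}
where $\alpha_{st}:=n^{-1}+e^{-\beta|s-t|}$ satisfies
$\sum_t\alpha_{st}=O(1)$.

Fix $x$, and let $f$ be the bounded solution of
$f'(y)-yf(y)=\indic{y\le x}-\Phi(x)$. The function $yf(y)$ is increasing and
bounded by $1$ in absolute value \cite[Lemma 2.3]{CGS}. Hence
$\psi(y):=yf(y)+\indic{y>x}$ is increasing, $|\psi|\le2$, and
$|f'(y)-f'(y')|\le|\psi(y)-\psi(y')|$. Integrating $f'$ between the two values
$F|_{w_t=\pm1}$ gives
\[
|D_tf(F)-f'(F)D_tF|\le2\,D_tF\,D_t\psi(F).
\]
By \eqref{mart}, $\E Ff(F)=\sum_t\E H_tD_tf(F)$. Put
\[
W_1:=\sum_tH_tD_tF,\qquad W_2:=\sum_tw_t|H_t|D_tF.
\]
Since $|H_t|D_tF$ does not depend on $w_t$, we obtain
\begin{align*}
|\P(F\le x)-\Phi(x)|&=|\E(f'(F)-Ff(F))|\\
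&\le\|f'\|_\infty\E|1-W_1|+2\E\bigl(\psi(F)W_2\bigr).
\end{align*}
Here $\|f'\|_\infty\le2$, $\E W_1=\sum_t\E H_t^2=1$ and $\E W_2=0$. By
\eqref{DF}, both $D_sW_1$ and $D_sW_2$ are $\OL(n^{-1})$. Thus \eqref{burk}
shows that $W_1$ and $W_2$ have variance $O(n^{-1})$, which proves \eqref{BE}.

Finally, $F=\OL(1)$ by \eqref{burk} and \eqref{DF}, so all moments converge.
\end{proof}

\section{Tilings of a tree permutation}\label{Stile}

Let $T$ be a tree permutation with $|T|\ge2$. Its \emph{root} is the leaf on
edge $1$ (either vertex if $|T|=2$). Its \emph{height} is the largest distance
from the root. The height is attained by a leaf on the last edge, and it is
one more than the number of runs in the word of $T$.

\begin{definition}
Let $\pi=\pi_1\oplus\dots\oplus\pi_\ell$ be a forest permutation with $\ell$
blocks. A \emph{tiling} of $T$ of type $\pi$ is a partition of the vertices of
$T$ into subtrees $K_1\not\prec K_2\not\prec\dots\not\prec K_\ell$ such that
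$K_1$ contains the root and $K_j$ has pattern $\pi_j$. We let $N_T(\pi)$ be
the number of such tilings.
\end{definition}

In a tiling, each $T_j:=K_1\cup\dots\cup K_j$ is a subtree, which is itself
tiled by $K_1,\dots,K_j$. Indeed, if $T_j$ is a subtree with span $[1,f_j]$,
then $K_j\not\prec K_{j+1}$ implies that $I(K_{j+1})$ meets $[1,f_j]$.

Suppose that $\pi_\ell\ne1$. Put $c_j:=|\pi_1|+\dots+|\pi_j|$, with $c_0=0$,
and call $c_1,\dots,c_{\ell-1}$ the \emph{cuts}. Let $W(\pi)$ be the set of
words $u$ of length $|\pi|-2$ such that
\begin{enumerate}
\item[(W1)] $u_{c-1}\ne u_c$ for every cut $c\ge2$;
\item[(W2)] $u_{c_{j-1}+1}\cdots u_{c_j-2}$ is the word of $\pi_j$ whenever
$|\pi_j|\ge3$.
\end{enumerate}
The two conditions concern disjoint sets of letters, so
$W(\pi)\ne\emptyset$.

\begin{lemma}\label{LW}
Suppose that $\pi_\ell\ne1$. Then $N_T(\pi)=1$ if the word of $T$ lies in
$W(\pi)$, and $N_T(\pi)=0$ otherwise. In the tiling, $K_\ell$ contains the
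last edge of $T$. Moreover, $\ell$ and $W(\pi)$ determine $\pi$.
\end{lemma}

\begin{proof}
Consider a tiling. The subtree $T_j$ contains the pivots of all steps
$t<f_j$. Call a vertex \emph{passed} if, for some $j$, it lies outside $T_j$
and its interval lies in $[1,f_j]$. Such a vertex is a leaf on an edge
$c\le f_j$, and its neighbour lies in $T_j$. It therefore forms a part $K_l$
on its own. If $l<\ell$, then $K_{l+1}$ contains a vertex $v$ with
$\min I(v)\le c$. Both endpoints of edge $c$ lie in $T_l$, so $I(v)$ lies to
the left of $c$, and $v$ is also passed. By induction $K_\ell$ is a single
vertex, contrary to $\pi_\ell\ne1$.

Hence no vertex is passed. For $j<\ell$, the set $T_j$ thus consists of all
vertices whose intervals end in $[1,f_j]$. As $T_j\ne T$, there are exactly
$f_j$ of these, so $f_j=c_j$. This shows that there is at most one tiling. It
also gives (W1), since the pivot of step $c_j-1$ is in $T_j$ and that of step
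$c_j$ is not.

Conversely, assume (W1), and delete the edges $c_1,\dots,c_{\ell-1}$. This
leaves $\ell$ subtrees, of which the $j$th has the edges strictly between
$c_{j-1}$ and $c_j$. Consecutive subtrees are adjacent, and the first contains
the root. They have the required patterns exactly when (W2) holds.

For the last claim, a number $c$ with $2\le c\le|\pi|-2$ is a cut if and only
if $u_c$ is not constant on $W(\pi)$ and $u_{c-1}\ne u_c$ for all
$u\in W(\pi)$. To see this, note that $W(\pi)$ is preserved by flipping all
letters not prescribed by (W2). If $c$ is not a cut, it is also preserved by
flipping only those at positions $\ge c$. The value of $\ell$ now decides
whether $1$ is a cut, and (W2) gives the blocks.
\end{proof}

\begin{lemma}\label{Lone}
For every forest permutation $\pi$ with $|\pi|\ge3$, there is a tree
permutation $T$ with $N_T(\pi)=1$.
\end{lemma}

\begin{proof}
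If $\pi$ is an identity, take a path. Otherwise, write
$\pi=\pi'\oplus\iota_k$, where $k\ge0$ and the last block of $\pi'$ is not
$1$. Choose $T'$ of largest height $h$ among the trees with word in
$W(\pi')$. Append $k$ letters to its word, each beginning a new run. The
resulting tree $T$ is $T'$ with a path of $k$ new vertices attached, at
distances $h+1,\dots,h+k$ from the root.

In a tiling of $T$ of type $\pi$, the subtree $T_{\ell-k}$ has its word in
$W(\pi')$, and so has height at most $h$. It therefore avoids the new
vertices, and equals $T'$. Its tiling is unique by Lemma~\ref{LW}. Since every
$T_j$ is connected, the new vertices must follow in their order along the
path. This does give a tiling.
\end{proof}

\begin{lemma}\label{Lsep}
Suppose that $\gs$ is not exceptional, and that it begins with at least as
many blocks $1$ as it ends with. Let $\kappa<\ell<d$, and let $m'$ be the
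largest length of the factors $\pi^i:=\gs_{(i,i+\ell]}$, $0\le i\le d-\ell$.
Then $m'\ge3$, and there is a tree permutation $T$ of length $m'$ for which
the numbers $N_T(\pi^i)$ are not all equal.
\end{lemma}

\begin{proof}
We have $m'\ge3$ since $\ell>\kappa$. Also $r\ge2$, so the blocks of $\gs$ are
not all equal and do not alternate between $1$ and $21$. If some $\pi^i$ is
shorter than $m'$, then it gives no tiling, and we apply Lemma~\ref{Lone} to a
longest factor. Assume therefore that all $\pi^i$ have length $m'$.

\smallskip\noindent\emph{Case 1: no $\pi^i$ ends with a block $1$.}
Two of the $\pi^i$ differ, since otherwise all blocks of $\gs$ would be equal.
By Lemma~\ref{LW}, some word lies in exactly one of their sets $W(\pi^i)$. We
let $T$ have this word.

\smallskip\noindent\emph{Case 2: some, but not all, end with a block $1$.}
Among the $\pi^i$, choose $\pi=\pi'\oplus\iota_k$ with $k\ge1$, and
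$\tilde\pi$, where neither $\pi'$ nor $\tilde\pi$ ends with a block $1$. Here
$\pi'$ is non-empty because $m'>\ell$.

If $|\pi'|\ge3$, take a word in $W(\pi')$ and append $k$ copies of its last
letter. The last $k+1$ edges of the resulting $T$ join one vertex to $k+1$
leaves. Any one of these leaves may be used in the tiling of type $\pi'$, and
the others may then follow in decreasing order. Thus
$N_T(\pi)\ge2>N_T(\tilde\pi)$.

If $\pi'=21$, then $\tilde\pi=\iota_k\oplus21$. We have $k\ge2$, since
otherwise the blocks of $\gs$ would alternate between $1$ and $21$. The star
with word $\sfL^k$ has a tiling of type $\pi$. By (W1) it has none of type
$\tilde\pi$.

\smallskip\noindent\emph{Case 3: all end with a block $1$.}
Then $\gs_\ell=\dots=\gs_d=1$, so $\gs$ also begins with at least two blocks
$1$. Hence
\[
\pi^0=1\oplus\pi'\oplus\iota_{k-1},\qquad \pi^1=\pi'\oplus\iota_k,
\]
where $k\ge1$, the first block of $\pi'$ is $1$, and its last block is not.
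Choose a word in $W(\pi')$ whose tree has the smallest height $h$, and append
$k$ copies of its last letter. The resulting $T$ has height $h$, and
$N_T(\pi^1)>0$ as in Case 2.

On the other hand, $2$ is a cut of $1\oplus\pi'$. Each word in
$W(1\oplus\pi')$ is thus a word in $W(\pi')$ preceded by a new run, and its
tree has height at least $h+1$. No subtree of $T$ containing the root is that
high, so $N_T(\pi^0)=0$.
\end{proof}

\section{Local changes with a prescribed effect}\label{Sswitch}

We now show that the tiling numbers describe the effect of replacing one word
by another of the same length.

\begin{lemma}\label{Lswitch}
Let $T$ be a tree permutation with $|T|\ge3$. There are words $z^+,z^-$ of
equal length such that $g:=M(Cz^+C)M(Cz^-C)^{-1}$ satisfies
\begin{equation}\label{g}
g_{pq}=(-1)^{q-p-1}N_T(\gs_{(p,q]})
\qquad\text{whenever $p<q$ and }|\gs_{(p,q]}|\le|T|.
\end{equation}
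In particular, $g_{pq}=0$ if $p<q$ and $|\gs_{(p,q]}|<|T|$.
\end{lemma}

\begin{proof}
\emph{Step 1: a group of quotients.}
Let $\Psi(z):=M(CzC)M(C)^{-1}$. By Lemma~\ref{Ljoin},
$\Psi(zCz')=\Psi(z)\Psi(z')$. The pairs $(\Psi(z),|z|+m)$ therefore form a
semigroup $\cS$ in the product of the unitriangular group and $\mathbb Z$.

We claim that $\cS\cS^{-1}$ is a group. The argument goes back to Mal'cev
\cite{M}. Given $a_0,a'_0\in\cS$, put $a_{i+1}:=a_ia'_i$ and
$a'_{i+1}:=a'_ia_i$. By induction, the matrices in $a_i$ and $a'_i$ agree on
the diagonals $0,\dots,i$. The integers agree for $i\ge1$. Hence $a_d=a'_d$,
and this element lies in $a_0\cS\cap a'_0\cS$. Thus
$\cS^{-1}\cS\subseteq\cS\cS^{-1}$, and the claim follows.

It now suffices to find a matrix $g$ satisfying \eqref{g} such that $(g,0)$
lies in the group generated by $\cS$.

\smallskip\noindent\emph{Step 2: construction of $g$.}
Let $T$ have the word $u=u_1\cdots u_k$, and let $z:=u_1uu_k$. Let $V$ be the
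vertex set of the tree with word $CzC$, and regard $T$ as the subtree given by
the displayed copy of $u$. Let $y_0,\dots,y_s$ be the leaves of $T$, in the
order of their edges. Thus $y_0$ is the root and $s\ge1$.

Each $y_i$ is a leaf of the whole tree, on an edge between two equal letters
of $z$. Deleting it deletes one of these letters. Hence deleting any set of
the $y_i$ leaves a tree with a word $Cz'C$. If $S\subseteq V$ arises in this
way and $y_0\in S$, then $(M_SM_{S\setminus\{y_0\}}^{-1},1)$ lies in
$\cS\cS^{-1}$.

Give the vertices weights $\xi_v$ as in Lemma~\ref{Linv}. For a unitriangular
matrix $F$ of polynomials, let $\delta_yF:=F\cdot(F|_{\xi_y=0})^{-1}$. Define
\[
F_0:=\delta_{y_0}M_V,\qquad F_i:=\delta_{y_i}F_{i-1}\quad(1\le i\le s),
\]
and let $g$ be $F_s$ evaluated with all $\xi_v=1$. Then $g$ is a product of
matrices $(M_SM_{S\setminus\{y_0\}}^{-1})^{\pm1}$. Since $s\ge1$, the two signs
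occur equally often. Thus $(g,0)$ lies in the group.

\smallskip\noindent\emph{Step 3: the entries of $g$.}
The entry $(p,q)$ of each $F_i$ is homogeneous of degree $|\gs_{(p,q]}|$. The
matrix $\delta_yF-I$ is divisible by $\xi_y$, and also by every variable that
divides $F-I$. Hence every monomial in $F_s-I$ is divisible by
$\xi_{y_0}\cdots\xi_{y_s}$.

Such a monomial is a product of monomials from $F_0-I$, and one of these
contains $\xi_{y_s}$. By Lemma~\ref{Linv}, that one comes from a sequence
\eqref{seq} with $y_0\in K_i$ and $y_s\in K_j$. Necessarily $j\ge i$. By
Lemma~\ref{Lreach}, the sequence contains the pivots of all steps of $u$, and
these are the remaining vertices of $T$. Consequently, every monomial in
$F_s-I$ is divisible by $\xi_T:=\prod_{v\in T}\xi_v$. The entries of $F_s-I$
of degree less than $|T|$ therefore vanish, and those of degree $|T|$ are
scalar multiples of $\xi_T$.

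To find these scalars, work modulo $\xi_{y_0}^2$. If $\xi_{y_0}$ divides
$F-I$, then $\delta_yF-I\equiv F-F|_{\xi_y=0}$. So $\xi_T$ has the same
coefficient in $F_s$ as in $F_0$. In $F_0$, it arises from the sequences
\eqref{seq} that partition $T$ and have $y_0\in K_i$. No subtree $K$ of $T$
satisfies $K\prec K_i$, and hence $i=p+1$. These sequences are exactly the
tilings, and their sign is $(-1)^{q-p-1}$.
\end{proof}

\begin{lemma}\label{Llevel}
Let $\gs$ be as in Lemma~\ref{Lsep}, and let $\kappa<\ell\le d$. There are
words $z^\pm$ of equal length such that
\[
\Lambda:=\tfrac12\bigl(M(Cz^+C)-M(Cz^-C)\bigr)
\]
vanishes on the diagonals $0,\dots,\ell-1$ and has the following property. If
$\ell<d$, then the $\ell$th diagonal is not constant. If $\ell=d$, then
$\Lambda_{0d}=\pm\frac12$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{Lswitch}, with $T$ from Lemma~\ref{Lsep} if $\ell<d$, and
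from Lemma~\ref{Lone} with $\pi=\gs$ if $\ell=d$. Every factor with fewer than
$\ell$ blocks is shorter than $T$. Thus $2\Lambda=(g-I)M(Cz^-C)$ agrees with
$g-I$ on the diagonals $0,\dots,\ell$.
\end{proof}

\section{The local limit theorem}\label{Sllt}

Each value of $\ell$ in Lemma~\ref{Llevel} controls one range of frequencies.
The treatment of the non-linear terms at the end of the next proof follows
Berkowitz \cite{B}.

\begin{lemma}\label{Lchf}
Suppose that $\gs$ is not exceptional, and let $0<\eps<1/10$. For every
$A<\infty$,
\[
|\E e^{\ii\theta X_n}|=O(n^{-A})
\qquad\text{uniformly for } n^{1/2-r+\eps}\le|\theta|\le\pi .
\]
\end{lemma}

\begin{proof}
Reversing both positions and values preserves the distribution of $\btau_n$,
and reverses the order of the blocks of a pattern. We may thus assume that
$\gs$ is as in Lemma~\ref{Lsep}. Choose $k\in\{0,\dots,r-1\}$ such that
\begin{equation}\label{range}
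n^{-1/2+\eps}\le\vartheta:=|\theta|n^k\le n^{1/2+\eps},
\end{equation}
and take $z^\pm$ and $\Lambda$ from Lemma~\ref{Llevel} with $\ell:=d-k$.

Divide $w$ into consecutive \emph{slots} of length $|Cz^+C|$, and a remainder.
Call slot $j$ \emph{active} if it equals $Cz^{\eta_j}C$ for a sign $\eta_j$.
The slots are active independently, with a fixed positive probability. Given
the set of active slots and all letters outside them, the signs $\eta_j$ are
independent and uniform.

If $k=0$, then by Lemma~\ref{Ljoin} the conditioned $X_n$ is a constant plus
$\Lambda_{0d}\sum_j\eta_j$. Each active slot thus contributes a factor
$|\cos(\theta/2)|$, and
$|\E e^{\ii\theta X_n}|\le e^{-\beta n\theta^2}\le e^{-\beta n^{2\eps}}$.
Assume from now on that $k\ge1$.

\smallskip\noindent\emph{Step 1: the effect of the slots.}
Let $\partial_j$ be half the difference between the values obtained by putting
$Cz^+C$ and $Cz^-C$ in slot $j$. For a set $S$ of slots, let
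$\partial_S:=\prod_{j\in S}\partial_j$. The estimates $M(w)=\cO_0$ and
\eqref{LLN} remain true for a random word with copies of $C$ attached at its
ends, since this amounts to conditioning on an event of fixed probability. By
Lemma~\ref{Ljoin}, $\partial_SM(w)$ is a product of $|S|$ factors $\Lambda$
and of factors $\cO_0$. Hence $\partial_SX_n=0$ for $|S|>d$, and
\begin{equation}\label{dS}
\partial_SX_n=\OL(n^{k+1-|S|}),\qquad |S|\ge1.
\end{equation}

Let slots $j<j'$ begin at positions $t$ and $t+h$. When both are active,
Lemma~\ref{Ljoin} gives
\[
\partial_jM(w)-\partial_{j'}M(w)=A_1(\Lambda A_2-A_3\Lambda)A_4 .
\]
Here $A_1$ and $A_4$ account for the letters before slot $j$ and after slot
$j'$. The matrices $A_2$ and $A_3$ account for the letters between the slots,
together with slot $j'$ and slot $j$, respectively. By \eqref{LLN},
\[
A_1=U(t)+\sqrt n\,\cO_1,\quad A_2,A_3=U(h)+\sqrt h\,\cO_1,\quad
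A_4=U(n-t-h)+\sqrt n\,\cO_1.
\]
Moreover, $\Lambda U(h)-U(h)\Lambda=h\,\cO_{\ell+1}$. Replacing each $A_i$ by
its main term, and $\Lambda$ by its $\ell$th diagonal, therefore causes an
error $\sqrt h\,\cO_{\ell+1}+h\sqrt n\,\cO_{\ell+2}$, which is
$\sqrt h\,\cO_{\ell+1}$. Thus, on the event that both slots are active,
\begin{equation}\label{pair}
\partial_jX_n-\partial_{j'}X_n
=n^k\Bigl(b\Bigl(\frac tn\Bigr)-b\Bigl(\frac{t+h}n\Bigr)\Bigr)
+\OL\bigl(\sqrt h\,n^{k-1}\bigr),
\end{equation}
where
\[
b(x):=\sum_{i=0}^k\Lambda_{i,i+\ell}\frac{x^i(1-x)^{k-i}}{i!\,(k-i)!}.
\]
The polynomial $b$ is not constant, because the numbers $\Lambda_{i,i+\ell}$
are not all equal.

\smallskip\noindent\emph{Step 2: choosing the slots.}
Fix a closed interval in $(0,1)$, of positive length, on which $b'$ has no
zero. Put $\vartheta_1:=\min(\vartheta,1)$. Let $h$ be the multiple of the
slot length nearest to $\beta_0n/\max(\vartheta,1)$, for a small constant
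$\beta_0>0$. Fix at least $\beta n$ disjoint pairs of slots at distance $h$,
with $t/n$ and $(t+h)/n$ in that interval. For each pair, the main term of
\eqref{pair} multiplied by $\theta$ has absolute value between
$\beta\vartheta_1$ and $1/2$.

Let $\nu:=\lceil n^\eps\vartheta_1^{-2}\rceil=O(n^{1-\eps})$. With probability
$1-O(e^{-\beta n})$, at least $\nu$ of the pairs have both slots active. Let
$J$ consist of the slots in the first $\nu$ such pairs, and let
$J=\emptyset$ if there are fewer. Let $\cG$ be generated by the set of active
slots and the letters outside $J$. Given $\cG$, the signs $(\eta_j)_{j\in J}$
are independent and uniform, and
\[
X_n=\sum_{S\subseteq J}a_S\prod_{j\in S}\eta_j,
\qquad a_S=\E(\partial_SX_n\mid\cG).
\]
Write $a_j:=a_{\{j\}}$.

Conditional expectation preserves the $L^p$ bounds in \eqref{dS} and
\eqref{pair}. By Markov's inequality and a union bound, the conditioned bounds
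all hold with an extra factor $n^\eps$, on an event in $\cG$ of probability
$1-O(n^{-A})$. Since $h\ge\beta n^{1/2-\eps}$, we have
$n^\eps\sqrt h=o(h)$. On this event and for large $n$, therefore,
\begin{equation}\label{good}
\beta\vartheta_1\le|\theta(a_j-a_{j'})|\le1\ \text{ for each chosen pair},
\qquad |a_S|\le n^{\eps+k+1-|S|}\ \text{ for }S\ne\emptyset.
\end{equation}

\smallskip\noindent\emph{Step 3: the conditional characteristic function.}
Condition on $\cG$ and assume \eqref{good}. For each chosen pair,
\[
|\cos(\theta a_j)\cos(\theta a_{j'})|
\le\tfrac12\bigl(1+|\cos\theta(a_j-a_{j'})|\bigr)\le1-\beta\vartheta_1^2 .
\]
Let $L:=\sum_{j\in J}a_j\eta_j$. If $S\subseteq J$ has bounded size, then all
but $O(1)$ of the $\nu$ pairs are disjoint from $S$. Hence
\begin{equation}\label{lin}
\Bigl|\E\Bigl(e^{\ii\theta L}\prod_{j\in S}\eta_j\Bigm|\cG\Bigr)\Bigr|
=O(e^{-\beta n^\eps}).
\end{equation}

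Let $Q:=X_n-a_\emptyset-L$. By orthogonality, \eqref{good} and \eqref{range},
\[
\E(|\theta Q|^2\mid\cG)^{1/2}=O(|\theta|\,\nu\,n^{\eps+k-1})
=O(n^{3\eps-1/2}).
\]
Since $Q$ is a polynomial of degree at most $d$ in the signs, Bonami's
inequality $\|Q\|_p\le(p-1)^{d/2}\|Q\|_2$ \cite[Theorem 9.21]{OD} gives the
same bound in $L^p$ for each $p\ge2$.

Finally, replace $e^{\ii\theta Q}$ by its Taylor polynomial of degree $p-1$.
The error has conditional mean $O(n^{p(3\eps-1/2)})$, which is $O(n^{-A})$ for
a large fixed $p$. The Taylor polynomial is a sum of $n^{O(1)}$ monomials in
the signs, of bounded degree and with coefficients bounded by $n^{O(1)}$. By
\eqref{lin}, its contribution to $\E(e^{\ii\theta X_n}\mid\cG)$ is also
$O(n^{-A})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TL}]
(i): Let $0<\eps<1/10$, and let $\chi$ be the characteristic function of
$F:=(X_n-\mu_n)/s_n$. By Fourier inversion, the left-hand side of \eqref{LLT}
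is at most
\[
\int_{|y|\le\pi s_n}|\chi(y)-e^{-y^2/2}|\,dy+\int_{|y|>\pi s_n}e^{-y^2/2}\,dy.
\]
Let $y_0:=s_nn^{1/2-r+\eps}$, which is of order $n^\eps$. By
Lemma~\ref{Lchf}, the range $|y|\ge y_0$ contributes $O(n^{-1})$. For smaller
$y$, integration by parts gives
\[
|\chi(y)-e^{-y^2/2}|\le|y|\int|\P(F\le x)-\Phi(x)|\,dx=O(|y|\,n^{\eps-1/2}).
\]
Here we used \eqref{BE} for $|x|\le n^\eps$, and $F=\OL(1)$ for larger $|x|$.
The total is $O(n^{3\eps-1/2})$, and $\eps$ may be taken arbitrarily small.

(ii): We first show that
\begin{equation}\label{exc}
X_n=f_n(S_n)+Z_n,\qquad \Var S_n=O(n),\qquad \Var Z_n=O(n^{2r-3}),
\end{equation}
where $S_n:=\occ_{\rho_1}(\btau_n)$ and $f_n$ is a deterministic function. The
bound on $\Var S_n$ follows from \eqref{D1} and \eqref{burk}.

If $\kappa=0$, then $r=d$ and all blocks equal $\rho_1$. The power $S_n^d$
counts the ordered $d$-tuples of occurrences of $\rho_1$. The union of such a
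tuple either has the pattern $\gs$, or has a pattern with fewer than $d$
blocks. Hence $X_n-S_n^d/d!$ is a fixed linear combination of counts of
patterns with fewer than $d$ blocks. Its variance is $O(n^{2d-3})$ by
Theorem~\ref{TC}.

If $\kappa\ge1$, then $\occ_{\rho_j}(\btau_n)=S_n$ for all $j$; in the
alternating case this uses \eqref{small}. Let
$Z_n:=X_n-n^{r-1}S_n/(r-1)!$. Since $\sum_jb_j=1/(r-1)!$, \eqref{D3} gives
$D_tZ_n=\OL(n^{r-2})$. Now \eqref{burk} yields \eqref{exc}.

By Chebyshev's inequality, with probability tending to $1$,
\[
|S_n-\E S_n|\le\sqrt{n\log n},\qquad |Z_n-\E Z_n|\le n^{r-3/2}\sqrt{\log n}.
\]
As $S_n$ is an integer and $r\ge2$, these conditions leave $O(n^{r-1}\log n)$
possible values of $X_n$. This proves (ii), because
$s_n\sim\gamma_\gs n^{r-1/2}$.
\end{proof}

\end{document}
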